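\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:main}}
\newtheorem*{thmB}{Theorem~\ref{thm:sharp}}
\newtheorem*{thmC}{Corollary~\ref{cor:order}}
\newtheorem*{thmD}{Theorem~\ref{thm:t}}
\newtheorem*{thmM}{Mogul'skii's Theorem}

\newcommand{\rest}[1]{\!\upharpoonright_{#1}}
\newcommand{\s}{\sigma}
\newcommand{\Cantor}{2^\omega}
\newcommand{\KM}{\mathit{KM}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Deficiency and distance to randoms]{Sequences are as close to randoms as their deficiency predicts}
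\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every binary sequence can be made Martin-L\"of random by changing, for all $n$ at once, at most $n(1/2-H^{-1}(1-\delta_n/n))+\frac12\sqrt n\,\phi(\delta_n)$ of its first $n$ bits, where $\delta_n$ is the randomness deficiency of those bits. A computable nondecreasing $\phi\ge1$ can be used here if and only if it is an upper function for the law of the iterated logarithm. When the target is a $t$-random sequence with $0<t<1$, the optimal error term is instead asymptotic to $c_tn^{1/3}$, for an explicit constant $c_t$.
\end{abstract}

\maketitle

By the Levin--Schnorr theorem, a sequence $X\in\Cantor$ is Martin-L\"of (ML) random exactly when the complexity of its prefix $X\rest n$ falls short of $n$ by a bounded amount. If the shortfall is $o(n)$, then $X$ has effective Hausdorff dimension~$1$. (See \cite{DH} for these notions and for the standard facts about them used below.) Greenberg, Miller, Shen and Westrick \cite{GMSW} showed that such a shortfall can always be repaired: $X$ has dimension~$1$ if and only if $\Delta_n(X,Y)=o(n)$ for some ML-random $Y$. Here
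\[
\Delta_n(X,Y)=\#\{i<n : X(i)\ne Y(i)\}.
\]
They also showed that every $X$ admits an ML-random $Y$ with
\begin{equation}\label{eq:GMSW}
\Delta_n(X,Y)\le n\bigl(1/2-H^{-1}(\dim X)\bigr)+o(n),
\end{equation}
where $H$ is the binary entropy function and $H^{-1}$ takes values in $[0,1/2]$.

These statements do not distinguish a shortfall of $\log\log n$ from one of $n/\log n$. We determine how the number of changes depends on the shortfall, at every length and to second order.

We measure the shortfall with a priori complexity $\KM$. The \emph{deficiency} of a string $\s$ is $\delta(\s)=\max\{0,|\s|-\KM(\s)\}$, and we write $\delta_n=\delta(X\rest n)$. For $n\ge1$ and real $j\ge0$ let
\[
F_n(j)=n\bigl(1/2-H^{-1}(1-j/n)\bigr)\quad\text{if } j\le n,\qquad F_n(j)=n/2\quad\text{if }j\ge n.
\]
When $j=o(n)$ we have $F_n(j)\sim\sqrt{(\ln 2)nj/2}$. A \emph{gauge} is a computable nondecreasing function $\phi\colon[0,\infty)\to[1,\infty)$. We call it \emph{convergent} if
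\[
\int_1^\infty \phi(r)e^{-\phi(r)^2/2}\,\frac{dr}{r}<\infty,
\]
and \emph{divergent} otherwise. This is the Erd\H{o}s--Feller--Kolmogorov--Petrowsky test from the law of the iterated logarithm.

\begin{thmA}
Let $\phi$ be a convergent gauge. For every $X\in\Cantor$ there is an ML-random $Y$ such that for all $n\ge1$,
\[
\Delta_n(X,Y)\le F_n(\delta_n)+\tfrac12\sqrt n\,\phi(\delta_n).
\]
\end{thmA}

Nothing is assumed about $X$; in particular, $\delta_n$ may grow more slowly than every unbounded nondecreasing computable function. A gauge with $\phi(r)^2=2\ln\ln r+a\ln\ln\ln r$ for large $r$ is convergent if and only if $a>3$. So for nonrandom $X$ the error term can be taken to be $(1+o(1))\sqrt{(n/2)\ln\ln\delta_n}$. The iterated logarithm is applied to the deficiency rather than to the length, so this is always of smaller order than the main term. Dividing by $n$ and passing to the limit recovers \eqref{eq:GMSW}, and with it the theorem on dimension~$1$.

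The condition on $\phi$ is necessary, even for sequences that are very nearly random. An \emph{order} is a nondecreasing unbounded function from $\omega$ to the positive integers.

\begin{thmB}
Let $\phi$ be a divergent gauge and $g$ a computable order. There is an $X$, with $\delta_n\le g(n)$ for almost all $n$, such that every ML-random $Y$ satisfies $\Delta_n(X,Y)>F_n(\delta_n)+\frac12\sqrt n\,\phi(\delta_n)$ for infinitely many $n$.
\end{thmB}

In terms of prefix-free complexity $K$, we obtain the following.

\begin{thmC}
If $g$ is a computable order and $K(X\rest n)\ge n-g(n)-O(1)$, then there is an ML-random $Y$ with
$\Delta_n(X,Y)\le\bigl(\sqrt{(\ln 2)/2}+o(1)\bigr)\sqrt{n\,g(n)}$.
\end{thmC}

Proposition~\ref{prop:constant} shows that the constant is optimal for every computable order $g(n)=o(n)$.

\medskip

We can also aim lower. A sequence $Y$ is \emph{weakly $t$-random} if $K(Y\rest n)\ge tn-O(1)$, and \emph{strongly $t$-random} if the same holds for $\KM$; the second property implies the first. It is shown in \cite{GMSW} that a sequence of dimension $s$ can be made weakly $s$-random by $o(n)$ changes, and can be raised to dimension $t>s$ by $(H^{-1}(t)-H^{-1}(s))n+o(n)$ changes. Here the error term turns out to be of a different kind. For $0<t<1$ and $p=H^{-1}(t)$, let
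\[
R_n^t(X)=\max_{0\le k\le n}k\bigl(p-H^{-1}(1-\delta_k/k)\bigr),
\qquad
c_t=\frac32\left(\frac{3\pi^2p(1-p)}{\ln((1-p)/p)}\right)^{1/3},
\]
where the term for $k=0$ is $0$.

\begin{thmD}
Let $0<t<1$. For every $X\in\Cantor$ there is a strongly $t$-random $Y$ such that
$\Delta_n(X,Y)\le R^t_n(X)+c_tn^{1/3}+O(\log n)$.
\end{thmD}

The real $t$ need not be computable. If $\dim X=s\le t$, then $R_n^t(X)\le(H^{-1}(t)-H^{-1}(s))n+o(n)$, so this refines both of the bounds just quoted (with ``dimension at least $t$'' in the second). By Theorem~\ref{thm:tsharp}, the constant $c_t$ cannot be lowered, even if we fix any dimension $s<t$ for $X$ and only ask for a weakly $t$-random $Y$. We do not determine the best error term for sequences that already have dimension $t$.

\medskip

For a single finite string, bounds of this kind follow from Harper's theorem; this is due to Buhrman, Fortnow, Newman and Vereshchagin \cite{BFNV}. The difficulty for sequences is that one $Y$ has to serve all lengths. Among later work, Posobin and Shen \cite{PS} studied the effect of random changes on dimension, and Goh, Miller, Soskova and Westrick \cite{Goh} found the density of changes needed to lower dimension. The results of both papers on infinite sequences have precision $o(n)$. Changes on a scale close to $\sqrt n$ were used by Freer and Kjos-Hanssen \cite{FK} to defeat randomness extractors.

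Our proofs do not cut $X$ into blocks. We correct it one bit at a time, overruling a bit only when it matters enough. Strategies of this type, for a fixed length, appear in Lichtenstein, Linial and Saks \cite{LLS} and in Etesami, Mahloujifar and Mahmoody \cite{EMM}. Our strategies are not computable, and Lemma~\ref{lem:transfer} shows that they need not be. We reach the integral test through the method of mixtures of Robbins and Siegmund \cite{RS} (see also \cite{SMT}). The constant $c_t$ has the same form as Jaffuel's critical barrier for branching random walks \cite{Jaffuel}, and it comes from the same optimisation over strips of width proportional to $n^{1/3}$. The damped sine waves in Section~\ref{sec:t} go back to Brunet and Derrida \cite{BD}.

\medskip

We end with some notation. We write $\log$ for the binary logarithm, $\mu$ for the uniform measure, and $\Delta(\s,\tau)$ for the number of positions in which two strings of equal length differ. We have $\KM=-\log M$, where $M$ is a fixed optimal lower semicomputable semimeasure on the binary tree. Thus $M(\s0)+M(\s1)\le M(\s)\le1$, and every lower semicomputable supermartingale is $O(2^{|\s|}M(\s))$. A sequence is ML-random if and only if the deficiencies of its prefixes are bounded. Also $\KM(\s)-O(1)\le K(\s)\le\KM(\s)+O(\log|\s|)$. Supermartingales are nonnegative. By Ville's inequality, one that starts at $a$ reaches $b$ with probability at most $a/b$.

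Set $F_0=0$. Each $F_n$ is concave and nondecreasing with $F_n(0)=0$. Together with Pinsker's inequality this gives, for $j>0$ and $a\ge0$,
\begin{equation}\label{eq:F}
F_n(j)\le\sqrt{(\ln2)nj/2},\qquad F_n(j+a)\le F_n(j)+a\sqrt{n/j}.
\end{equation}
Finally, $a\lesssim b$ abbreviates $a\le b+O(\log(b+2))$.

%%%%%%%%
\section{Strategies and deficiency}
%%%%%%%%

A \emph{strategy} is a map $\Gamma\colon2^{<\omega}\to2^{<\omega}$ that preserves length and the prefix relation. It reads a sequence and writes a corrected one, bit by bit. Suppose that a strategy rarely needs many changes. We would like to conclude that any $X$ on which it does need many changes has large deficiency. This does not follow, because our strategies consult the true values of $M$, and so we cannot enumerate their bad inputs. In this section we show that the conclusion holds if we allow $Y$ to differ from the output of the strategy. As in \cite{GMSW}, the sequence $Y$ is obtained by compactness.

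We first record the usual savings trick.

\begin{lemma}\label{lem:savings}
Let $S$ be a lower semicomputable supermartingale. If $j\ge1$ is an integer and $S(\rho)>2^j$ for some $\rho\preceq\s$, then $\delta(\s)\ge j-2\log j-O(1)$. In particular, $\delta_n\to\infty$ if $X$ is not ML-random.
\end{lemma}

\begin{proof}
The open set $U_j$ generated by $\{\rho:S(\rho)>2^j\}$ has measure $O(2^{-j})$. So $\s\mapsto\sum_{j\ge1}2^jj^{-2}\mu(U_j\mid[\s])$ is a lower semicomputable martingale, and hence it is $O(2^{|\s|}M(\s))$. For the last claim take $S(\s)=2^{|\s|}M(\s)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\cost(\s,\tau)\in[0,\infty]$ be a lower semicomputable function of pairs of strings of equal length. Suppose that there are a strategy $\Gamma$, not necessarily computable, and a natural number $A$ such that for all integers $j\ge2$,
\[
\mu\bigl\{W:(\exists n)\ \cost(W\rest n,\Gamma(W\rest n))>j\bigr\}\le j^A2^{-j}.
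\]
Then for every $X$ there is a $Y$ such that $\cost(X\rest n,Y\rest n)\lesssim\delta(X\rest n)$ for all $n$.
\end{lemma}

\begin{proof}
Let $h_j=2^jj^{-A-2}$. Let $\cost_s$ be computable rational approximations that increase to $\cost$, and let $\s_0,\s_1,\dots$ be a computable list in which every string occurs infinitely often. We build uniformly computable rational martingales $0=S_0\le S_1\le\cdots$. The construction does not refer to $\Gamma$.

At stage $s$, a string $\tau$ of length $|\s_s|$ is \emph{rejected} if there are $n\le|\s_s|$ and $j\in\{2,\dots,s\}$ such that
\[
\cost_s(\s_s\rest n,\tau\rest n)>j\qquad\text{and}\qquad S_s(\s_s\rest k)<h_j\ \text{ for all }k\le n.
\]
If every such $\tau$ is rejected, we \emph{act}, by setting $S_{s+1}(\rho)=S_s(\rho)+\mu([\s_s]\mid[\rho])$ for all $\rho$. This adds $2^{-|\s_s|}$ to the initial capital. Otherwise $S_{s+1}=S_s$.

We claim that the total capital added is finite. Let $D_j$ be the set of minimal strings $\rho$ with $\cost(\rho,\Gamma(\rho))>j$. If we act at stage $s$, then in particular $\Gamma(\s_s)$ is rejected. So there are a $j$ and a prefix $\rho\in D_j$ of $\s_s$ with $S_s(\rho)<h_j$. Charge the stage to one such pair $(j,\rho)$. The action raises the value at $\rho$ by $2^{|\rho|-|\s_s|}\le1$, and nothing more is charged to $(j,\rho)$ once this value reaches $h_j$. Hence the stages charged to $(j,\rho)$ add at most $2^{-|\rho|}(h_j+1)$ to the initial capital. The total is at most
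\[
\sum_{j\ge2}(h_j+1)\sum_{\rho\in D_j}2^{-|\rho|}\le\sum_{j\ge2}(h_j+1)j^A2^{-j}<\infty.
\]

It follows that $S=\sup_sS_s$ is a lower semicomputable martingale, and that we act only finitely often for each string $\s$. So for each $\s$, some $\tau$ escapes rejection at infinitely many stages $s$ with $\s_s=\s$. For all $n\le|\s|$ and $j\ge2$, this $\tau$ satisfies
\[
\cost(\s\rest n,\tau\rest n)>j\implies\max_{k\le n}S(\s\rest k)\ge h_j.
\]
This property passes from $(\s,\tau)$ to its pairs of prefixes. By K\"onig's lemma, for every $X$ there is a $Y$ such that all the pairs $(X\rest n,Y\rest n)$ have it. By Lemma~\ref{lem:savings}, $\cost(X\rest n,Y\rest n)>j$ then implies $\delta(X\rest n)\ge j-O(\log j)$, as required.
\end{proof}

%%%%%%%%
\section{Arbitrary sequences and randoms}
%%%%%%%%

\begin{theorem}\label{thm:main}
Let $\phi$ be a convergent gauge. For every $X\in\Cantor$ there is an ML-random $Y$ such that for all $n\ge1$,
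\[
\Delta_n(X,Y)\le F_n(\delta_n)+\tfrac12\sqrt n\,\phi(\delta_n).
\]
\end{theorem}

By Lemma~\ref{lem:transfer}, our task is to find a good strategy. Alongside its output, the strategy will run an auxiliary walk $x_n$, which moves up when the output takes the bit that $M$ considers less likely. We keep the sum of two quantities bounded: the capital of the universal supermartingale on the output, and the capital of a supermartingale that bets on the walk becoming large. The first bound makes the output random. The second keeps the walk below the barrier given by the gauge, and so many changes can only occur if the input is biased. The step size of the walk follows the current density of changes. This is what puts $\delta_n$, rather than $n$, inside the gauge.

We start by making some room in the gauge.

\begin{lemma}\label{lem:room}
For every convergent gauge $\phi$ there is a convergent gauge $\psi$ with $\psi(v)\le\ln(v+e)$ such that for every $A$ and all sufficiently large $j$,
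\[
\psi(v)+Av^{-1/3}\le\phi(j)\qquad\text{whenever }1\le v\le Aj.
\]
\end{lemma}

\begin{proof}
The gauges $\phi(\sqrt v)$ and $\ln(v+e)$ are convergent, and hence so is their minimum $\chi(v)$. Let $\psi=\max\{1,\chi-1/\chi\}$. This gauge is convergent because $\psi\le\chi$ and $\psi^2\ge\chi^2-2$. If $v$ exceeds a constant depending on $A$, and $v\le Aj\le j^2$, then $\psi(v)+Av^{-1/3}\le\chi(v)\le\phi(j)$. For the remaining $v\ge1$ the left side is bounded, while $\phi(j)\to\infty$ by convergence.
\end{proof}

The supermartingale that watches the walk is a Robbins--Siegmund mixture.

\begin{lemma}\label{lem:mixture}
Let $\psi$ be a convergent gauge. There are $v_0\ge3$ and a function $Z\colon[v_0,\infty)\times\mathbb R\to[0,\infty)$, convex and nondecreasing in its second argument, such that $Z(v_0,0)\le1/4$ and, for all $v\ge v_0$ and all real $x,\beta$,
\begin{enumerate}
\item $Z(v+\beta^2,x+\beta)+Z(v+\beta^2,x-\beta)\le2Z(v,x)$, and
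\item $Z(v,\sqrt v\,\psi(v))>1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_r=\psi(r)/\sqrt r$ and
\[
Z(v,x)=\int_{v_0/e}^\infty e^{\lambda_rx-\lambda_r^2v/2}\,\psi(r)e^{-\psi(r)^2/2}\,\frac{dr}r.
\]
The first factor is at most $e^{x^2/(2v)}$. So $Z$ is finite, and $Z(v_0,0)\le1/4$ if $v_0$ is large. Property (1) holds because $\cosh(\lambda\beta)\le e^{\lambda^2\beta^2/2}$.

For (2), keep only the values $r=ve^{-y}$ with $0\le y\le1$. Let $G(y)=\int_0^y\psi(ve^{-u})\,du$, so that $G(y)\ge y\psi(r)$ and $G(1)\ge1$. Since $\psi(v)\ge\psi(r)$, at $x=\sqrt v\,\psi(v)$ the two exponents add up to at least
\[
-\tfrac12\psi(r)^2(e^{y/2}-1)^2\ge-\tfrac12\psi(r)^2y^2\ge-\tfrac12G(y)^2.
\]
Therefore $Z(v,x)\ge\int_0^1G'(y)e^{-G(y)^2/2}\,dy\ge\int_0^1e^{-u^2/2}\,du>1/2$.
\end{proof}

The next lemma takes the place of Harper's theorem. It controls all lengths at once, at a price that is polynomial in $j$.

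\begin{lemma}\label{lem:strategy}
For every convergent gauge $\phi$ there is a strategy $\Gamma$ such that $\delta(\Gamma(\s))\le1$ for all $\s$ and, for integers $j\ge2$,
\[
\mu\bigl\{W:(\exists n)\ \Delta(W\rest n,\Gamma(W\rest n))>F_n(j)+\tfrac12\sqrt n\,\phi(j)\bigr\}=O(j^22^{-j}).
\]
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:room}, and then $v_0$ and $Z$ from Lemma~\ref{lem:mixture}. Let $N(\tau)=2^{|\tau|}M(\tau)/4$.

\smallskip\noindent\textbf{The strategy.}
After reading $n$ bits, the strategy has written a string $\tau$ and made $\Delta_n$ changes. Let
\[
\beta_n=\frac{2\Delta_n}{n+1}\in[0,2],\qquad v_n=v_0+\sum_{i<n}\beta_i^2.
\]
The strategy also keeps a real $x_n$, starting from $x_0=0$, such that
\begin{equation}\label{eq:inv}
N(\tau)+Z(v_n,x_n)\le1/2.
\end{equation}
This implies that $\delta(\tau)\le1$ and that $x_n<\sqrt{v_n}\,\psi(v_n)$.

Before reading the next bit, choose $b$ with $N(\tau b)\le N(\tau\bar b)$, where $\bar b=1-b$. By convexity and Lemma~\ref{lem:mixture}(1), for every $a\in[0,\beta_n]$ we have
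\[
\bigl[N(\tau b)+Z(v_{n+1},x_n+a)\bigr]+\bigl[N(\tau\bar b)+Z(v_{n+1},x_n-a)\bigr]\le1.
\]
For $a=0$ the first bracket is the smaller one, so it is at most $1/2$. There are two cases.
\begin{itemize}
\item If the first bracket is at most $1/2$ for $a=\beta_n$, we \emph{force}. We write $b$ whatever the input bit is, and put $x_{n+1}=x_n+\beta_n$.
\item Otherwise, by continuity, it equals $1/2$ for some $a\in[0,\beta_n)$, and then the second bracket is at most $1/2$. We \emph{copy} the input bit. We put $x_{n+1}=x_n+a$ if this bit is $b$, and $x_{n+1}=x_n-a$ if it is not.
\end{itemize}
In both cases \eqref{eq:inv} is preserved. Now let $e_i=\Delta_{i+1}-\Delta_i$ and
\[
s_n=2\sum_{i<n}\beta_ie_i-x_n.
\]
The two possible values of $s_{n+1}-s_n$ are $\pm\beta_n$ when we force, and $\pm a$ when we copy. So $s_n\le\sum_{i<n}\beta_i\le\sqrt{nv_n}$, and for each $\kappa\ge0$,
\[
V_\kappa=e^{\kappa s_n}\Big/\prod_{i<n}\cosh(\kappa\beta_i)
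\]
is a supermartingale in the input, with initial value $1$.

\smallskip\noindent\textbf{Many changes make $s_n$ large.}
Let $E_0=0$ and $E_i=2\Delta_i(\Delta_i-1)/i$. For $i\ge1$,
\[
E_{i+1}-E_i=2\beta_ie_i-\frac{2\Delta_i(\Delta_i-1)}{i(i+1)}\le2\beta_ie_i-\frac{\beta_i^2}2+\frac{\beta_i}{i+1},
\]
and for $i=0$ both ends of this inequality are $0$. We have $\sum_{i<n}\beta_i/(i+1)=O(\log v_n)$: use $\beta_i\le2$ for the terms with $i+1\le v_n$, and the Cauchy--Schwarz inequality for the rest. Since $E_n\ge2\Delta_n^2/n-2$, summing gives
\[
s_n+x_n\ge\frac12\left(\frac{4\Delta_n^2}n+v_n\right)-O(\log v_n).
\]
Dividing by $\sqrt{v_n}$ and using the inequality of arithmetic and geometric means, we get for $n\ge1$
\begin{equation}\label{eq:key}
\frac{s_n}{\sqrt{v_n}}\ge\max\left\{\frac{2\Delta_n}{\sqrt n},\frac{\sqrt{v_n}}2\right\}-\psi(v_n)-O(v_n^{-1/3}).
\end{equation}
The implied constants, here and below, depend only on $\phi$.

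We may assume that $j$ is large. Call $n\ge1$ \emph{quiet} if $s_n/\sqrt{v_n}\le2F_n(j)/\sqrt n$. The right side is at most $\sqrt{2j}$ by \eqref{eq:F}. So if $n$ is quiet, then \eqref{eq:key} and $\psi(v)\le\ln(v+e)$ give $v_n=O(j)$. Then \eqref{eq:key} and Lemma~\ref{lem:room} give $\Delta_n\le F_n(j)+\frac12\sqrt n\,\phi(j)$. It remains to bound the probability that some $n$ is not quiet.

\smallskip\noindent\textbf{Large $s_n$ is unlikely.}
Let $n\ge1$ be least such that $n$ is not quiet. Then $v_n\le v_{n-1}+4=O(j)$. Let $\rho=2F_n(j)/n$. We have $\rho\sqrt{nv_n}<s_n\le\sqrt{nv_n}$, so $\rho<1$ and $j<n$. Put $\theta=\artanh\rho$. As $H((1-\rho)/2)=1-j/n$,
\[
n(\rho\theta-\ln\cosh\theta)=j\ln2.
\]
Moreover, $\theta\sqrt n=O(j)$. To see this, recall that $\rho\sqrt n\le\sqrt{2j}$. If $\rho\le1/2$, then $\theta\le2\rho$. If $\rho>1/2$, then $n\le8j$, and the inequalities $H((1-\rho)/2)\ge1/n$ and $H(y)\le2\sqrt y$ give $\theta=O(\log n)$.

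The function $y\mapsto\ln\cosh\sqrt y$ is concave and increasing. By Jensen's inequality, at time $n$ we have
\[
\ln V_\kappa\ge G(\kappa):=n\Bigl(\rho\kappa\sqrt{v_n/n}-\ln\cosh\bigl(\kappa\sqrt{v_n/n}\bigr)\Bigr).
\]
The function $G$ takes its maximum $j\ln2$ at $\kappa_0=\theta\sqrt{n/v_n}=O(j)$, and $G''\ge-v_n$. So $G(\kappa)\ge j\ln2-O(1)$ when $\kappa$ is the integer multiple of $1/j$ nearest to $\kappa_0$. Thus one of $O(j^2)$ supermartingales $V_\kappa$, from a list that depends only on $j$, reaches $2^{j-O(1)}$. Ville's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is ML-random, take $Y=X$. Otherwise $\delta_n\to\infty$ by Lemma~\ref{lem:savings}. Take $\psi$ from Lemma~\ref{lem:room}. For strings $\s,\tau$ of length $n$, let $\cost(\s,\tau)=\infty$ if $\delta(\tau)>1$. Otherwise let it be the least $j\in\omega$ such that
\[
\Delta(\s,\tau)\le F_n(j)+\tfrac12\sqrt n\,\psi(j).
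\]
This function is lower semicomputable. Lemma~\ref{lem:strategy}, applied to $\psi$, shows that it satisfies the hypothesis of Lemma~\ref{lem:transfer}. So there are a $Y$ and a constant $A$ with $\cost(X\rest n,Y\rest n)\le j_n:=\delta_n+A\log(\delta_n+2)$ for all $n$. These costs are finite, so $Y$ is ML-random. For large $n$ we have $j_n\le2\delta_n$, and \eqref{eq:F} and Lemma~\ref{lem:room} give
\[
\Delta_n(X,Y)\le F_n(\delta_n)+\tfrac12\sqrt n\,\bigl(\psi(j_n)+O(j_n^{-1/3})\bigr)\le F_n(\delta_n)+\tfrac12\sqrt n\,\phi(\delta_n).
\]
To deal with the finitely many other $n$, replace a long enough prefix of $Y$ by the corresponding prefix of $X$. This preserves randomness and does not increase any $\Delta_n(X,Y)$.
\end{proof}

\begin{corollary}\label{cor:order}
If $g$ is a computable order and $K(X\rest n)\ge n-g(n)-O(1)$, then there is an ML-random $Y$ with
$\Delta_n(X,Y)\le\bigl(\sqrt{(\ln 2)/2}+o(1)\bigr)\sqrt{n\,g(n)}$.
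\end{corollary}

\begin{proof}
Let $k=g(n)$, let $m$ be greatest with $g(m)=k$, and let $j<\delta_n$ be a natural number. At most $2^{m-j}$ strings of length $m$ have a prefix of deficiency greater than $j$. They can be enumerated from $j$ and $k$, and $X\rest m$ is one of them. So
\[
m-k-O(1)\le K(X\rest m)\le m-j+O(\log(j+k+2)).
\]
Hence $\delta_n\lesssim g(n)$. Now apply Theorem~\ref{thm:main} with $\phi(r)=\ln(r+e)$, and use \eqref{eq:F}.
\end{proof}

%%%%%%%%
\section{Intermezzo: lower bounds}
%%%%%%%%

The sequences that show these bounds to be sharp have a slight bias towards $0$, which is held constant for long stretches. We write $\#\s$ for the number of $1$s in $\s$. Note that $\Delta_n(X,Y)\ge\#(Y\rest n)-\#(X\rest n)$.

\begin{lemma}\label{lem:bias}
Let $(\rho_i)$ be a computable sequence in $[0,1/2]$ such that $\rho_i\to0$ and $v_n:=\sum_{i<n}\rho_i^2\to\infty$. There is an $X$ such that, writing $\xi_i=1-2X(i)$,
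\[
2^nM(X\rest n)\le\prod_{i<n}(1+\rho_i\xi_i),\qquad\sum_{i<n}\rho_i\xi_i\sim v_n,\qquad\delta_n\sim\frac{v_n}{2\ln2}.
\]
\end{lemma}

\begin{proof}
For rational $\alpha\in[1/2,3/2]$, the product $L_\alpha=\prod_{i<n}(1+\alpha\rho_i\xi_i)$ is a computable martingale. Since $2^{|\s|}M(\s)$ is a supermartingale, we can choose $X$ bit by bit so that $2^nM(X\rest n)\le L_1$ for all $n$. Along $X$ we then have $L_\alpha=O(2^nM(X\rest n))=O(L_1)$. With $s_n=\sum_{i<n}\rho_i\xi_i$, we have $\ln L_\alpha=\alpha s_n-\alpha^2v_n/2+o(v_n)$. Therefore
\[
(\alpha-1)s_n\le(\alpha^2-1)v_n/2+o(v_n).
\]
Letting $\alpha$ tend to $1$ from each side gives $s_n\sim v_n$. Finally, $\ln(2^nM(X\rest n))=\ln L_1+O(1)\sim v_n/2$.
\end{proof}

We use the divergent half of the classical integral test (see \cite{Feller} and \cite[Chs.~5--6]{Revesz}). It says that if $\chi$ is a divergent gauge and $B$ is a standard Brownian motion, then almost surely $B_r>\sqrt r\,\chi(r)$ for arbitrarily large $r$.

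\begin{theorem}\label{thm:sharp}
Let $\phi$ be a divergent gauge and $g$ a computable order. There is an $X$, with $\delta_n\le g(n)$ for almost all $n$, such that every ML-random $Y$ satisfies $\Delta_n(X,Y)>F_n(\delta_n)+\frac12\sqrt n\,\phi(\delta_n)$ for infinitely many $n$.
\end{theorem}

\begin{proof}
The gauge $\chi(r)=\min\{\phi(r^2),\ln(r+e)\}$ is divergent. So is $\chi+1/\chi$, whose integrand is at least $e^{-3/2}$ times that of $\chi$. Almost surely $B_r<\sqrt r\ln(r+e)$ for all large $r$. So almost surely there are arbitrarily large $r$ with
\[
B_r/\sqrt r>\hat\phi(r):=\phi(r^2)+1/\ln(r+e).
\]

We define a computable sequence $0=n_0<n_1<\cdots$. Given $a=n_{j-1}$, search for integers $b>(a+j)^4$ and $\ell>j$ with $g(\ell)\ge a+b$, and for a clopen set $Q_j$ with $\mu(Q_j)>1-2^{-j}$, such that for every $Y\in Q_j$ there is an $n$ with
\begin{equation}\label{eq:window}
r:=n/\ell^2\in[(a+j)^4,b]\qquad\text{and}\qquad\#(Y\rest n)>n/2+\tfrac12\sqrt n\,\hat\phi(r).
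\end{equation}
These conditions are c.e. They can be met: for large $b$, Brownian motion exceeds $\sqrt r\,\hat\phi(r)$ somewhere in the given interval with probability greater than $1-2^{-j}$. This is an open condition on the path, so by Donsker's theorem the same holds for the rescaled simple random walk for all large $\ell$. Put $n_j=b\ell^2$, and $\rho_i=1/\ell$ for $a\le i<n_j$. Let $X$ be given by Lemma~\ref{lem:bias}.

Let $a\le n\le n_j$. If $n\ge\ell$, and in particular if $n=n_j$, then $v_n\le a+b\le g(n)$. If $n<\ell$, then $v_n\le v_a+1\le g(n)+1$. Since $2\ln2>1$, it follows that $\delta_n\le g(n)$ for almost all $n$.

If $Y$ is ML-random, then $Y\in Q_j$ for almost all $j$. Take such a large $j$, take $n$ and $r$ as in \eqref{eq:window}, and let $k=\#(X\rest n)$. We have $a\le r^{1/4}$ and $v_n=r+O(a)$. By Lemma~\ref{lem:bias}, $r/2\le\delta_n\le r^2$ and $(n-2k)/\ell\sim r$; in particular $k<n/2$. The same lemma gives
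\[
\delta_n\le2a+\sum_{i<n}\log(1+\xi_i/\ell)\le2a+n\bigl(1-H(k/n)\bigr),
\]
because no Bernoulli measure gives $X\rest n$ probability more than $2^{-nH(k/n)}$. So $F_n(\delta_n-2a)\le n/2-k$, and by \eqref{eq:F}, $F_n(\delta_n)\le n/2-k+O(\sqrt n\,r^{-1/4})$. Therefore
\begin{align*}
\Delta_n(X,Y)\ge\#(Y\rest n)-k&>F_n(\delta_n)+\tfrac12\sqrt n\,\bigl(\hat\phi(r)-O(r^{-1/4})\bigr)\\
&>F_n(\delta_n)+\tfrac12\sqrt n\,\phi(\delta_n).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:constant}
Let $g(n)=o(n)$ be a computable order and let $0<c<\sqrt{(\ln2)/2}$. There is an $X$, with $K(X\rest n)\ge n-g(n)$ for almost all $n$, such that every ML-random $Y$ satisfies $\Delta_n(X,Y)>c\sqrt{n\,g(n)}$ for infinitely many $n$.
\end{proposition}

\begin{proof}
Fix a rational $\alpha$ with $2c<\alpha<\sqrt{2\ln2}$. Let $n_0=0$. Given $n_{j-1}$, compute $m_j>n_{j-1}$ with $g(m_j)\ge j^2(n_{j-1}+1)$. Since $g(n)/n\to0$, we can then compute $n_j>m_j$ such that $g(n_j)/n_j\le1/(8m_j)$ and $g(n_j)/n_j\le g(n)/n$ for $1\le n\le n_j$. Let $\rho_i=\alpha\sqrt{g(n_j)/n_j}$ for $n_{j-1}\le i<n_j$, and let $X$ be given by Lemma~\ref{lem:bias}.

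For $m_j\le n\le n_j$ we have $v_n\le(\alpha^2+j^{-2})g(n)$, and for $n_{j-1}\le n\le m_j$ we have $v_n\le v_{n_{j-1}}+1$. So $\limsup_n\delta_n/g(n)<1$, which gives the bound on $K(X\rest n)$.

Along $n=n_j$ we have $v_n\sim\alpha^2g(n)$, and hence $n-2\#(X\rest n)\sim\alpha\sqrt{n\,g(n)}$. For rational $\epsilon>0$, Chebyshev's inequality bounds the measure of the set of $Y$ with $|n_j-2\#(Y\rest{n_j})|>\epsilon\sqrt{n_jg(n_j)}$ by $(\epsilon j)^{-2}$. An ML-random $Y$ lies in only finitely many of these sets. So $\Delta_n(X,Y)\ge(\alpha/2-o(1))\sqrt{n\,g(n)}$ along $n=n_j$.
\end{proof}

%%%%%%%%
\section{Arbitrary sequences and \texorpdfstring{$t$}{t}-randoms}\label{sec:t}
%%%%%%%%

\begin{theorem}\label{thm:t}
Let $0<t<1$. For every $X\in\Cantor$ there is a strongly $t$-random $Y$ such that
$\Delta_n(X,Y)\le R^t_n(X)+c_tn^{1/3}+O(\log n)$.
\end{theorem}

For $0<p<1/2$ we write
\[
\Lambda(p)=\ln\frac{1-p}p,\qquad\ell(p)=\left(\frac{3\pi^2p(1-p)}{\Lambda(p)}\right)^{1/3},
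\]
so that $c_t=\frac32\ell(H^{-1}(t))$.

Once more the strategy either forces or copies each bit. It now has to keep $M(\tau)=O(2^{-t|\tau|})$. To decide what to do, it compares $M$ with a model opponent, who gives weight $q_n(k)$ to each string of length $n$ with $k$ ones. We first show that any log-concave model can be used in this way.

A \emph{profile} is a function $q\colon\mathbb Z\to[0,\infty)$ whose support is a nonempty finite interval, and which satisfies $q(k-1)q(k+1)\le q(k)^2$ for all $k$. Convolution preserves log-concavity, so
\[
\bar q(k)=q(k)+q(k+1)
\]
is a profile too. Let $a(q)$ be the last point at which $q$ is maximal, and let $b(q)$ be the last point of its support. For $0<r<1$, let $k_r(q)$ be the first $k$ in the support with $q(k+1)\le rq(k)$. Then $a(q)\le k_r(q)\le b(q)$, and $r^k/q(k)$ attains its minimum at $k=k_r(q)$. Call this minimum $\lambda_r(q)$.

Let $\Phi^r_q$ be the piecewise linear function on $[0,\max q]$ whose graph has the vertices $(0,0)$ and $(q(k),r^k)$ for $a(q)\le k\le k_r(q)$. Its first slope is $\lambda_r(q)$. Its other slopes are
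\[
\frac{r^k}{q(k)}\cdot\frac{1-r}{1-q(k+1)/q(k)}\qquad\text{for }a(q)\le k<k_r(q).
\]
These are at least $\lambda_r(q)$, and both factors are nonincreasing in $k$. So $\Phi^r_q$ is convex and increasing. It satisfies $\Phi^r_q(q(k))\le r^k$ for all $k\in\mathbb Z$, and it is the largest convex function that does so and vanishes at $0$. It follows that
\begin{equation}\label{eq:mono}
q\le q'\implies\Phi^r_{q'}\le\Phi^r_q\ \text{ on }[0,\max q].
\end{equation}

\begin{lemma}\label{lem:step}
Let $q$ be a profile, and suppose that $0\le u_1\le u_0$ and $u_0+u_1\le u\le\max\bar q$. Then one of the following holds.
\begin{enumerate}
\item $u_1\le\max q$, and for all $r\in(0,1)$ we have $\Phi^r_q(u_1)\le r\Phi^r_{\bar q}(u)$ and $\Phi^r_{\bar q}(u)\ge\frac12\lambda_r(q)\,q(b(q))$.
\item $u_0\le\max q$, and for all $r\in(0,1)$ we have $\Phi^r_q(u_0)+\Phi^r_q(u_1)\le(1+r)\Phi^r_{\bar q}(u)$.
\end{enumerate}
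\end{lemma}

\begin{proof}
We drop $r$ from the notation for $\Phi$ and $\lambda$, and let $b=b(q)=b(\bar q)$. Since $\bar q(k)\le(1+r)r^k/\lambda(q)$, we have $\lambda(q)\le(1+r)\lambda(\bar q)$. We claim that for $a(\bar q)\le k\le b+1$,
\begin{equation}\label{eq:lattice}
\begin{aligned}
\Phi_q(q(k+1))&\le r\,\Phi_{\bar q}(\bar q(k)),\\
\Phi_q(q(k))+\Phi_q(q(k+1))&\le(1+r)\,\Phi_{\bar q}(\bar q(k)).
\end{aligned}
\end{equation}
If $k\le k_r(\bar q)$, this holds because $\Phi_{\bar q}(\bar q(k))=r^k$. If $k=b+1$, all terms vanish. If $k_r(\bar q)<k\le b$, then $q(k)>0$, and log-concavity gives $q(k+1)/q(k)\le\bar q(k)/\bar q(k-1)\le r$. So $k\ge k_r(q)$, and every argument in \eqref{eq:lattice} lies in the first linear piece of its function. The claim then follows from $\lambda(q)\le(1+r)\lambda(\bar q)$ and $q(k+1)\le\frac r{1+r}\bar q(k)$.

Write $u=(1-y)\bar q(k)+y\bar q(k+1)$ with $a(\bar q)\le k\le b$ and $0\le y\le1$. Put
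\[
w_0=(1-y)q(k)+yq(k+1),\qquad w_1=(1-y)q(k+1)+yq(k+2).
\]
These numbers do not depend on $r$, they are at most $\max q$, and their sum is $u$. The function $\Phi_{\bar q}$ is affine between $\bar q(k+1)$ and $\bar q(k)$, and $\Phi_q$ is convex. So \eqref{eq:lattice} gives
\[
\Phi_q(w_1)\le r\Phi_{\bar q}(u),\qquad\Phi_q(w_0)+\Phi_q(w_1)\le(1+r)\Phi_{\bar q}(u).
\]

Suppose that $u_1<w_1$. Then $w_1>0$, so $k+1\le b$ and $u\ge\bar q(b)=q(b)$. Hence $\Phi_{\bar q}(u)\ge\lambda(\bar q)u\ge\frac12\lambda(q)q(b)$, and (1) holds. Otherwise $w_1\le u_1\le u_0\le u-u_1\le w_0$. Since $\Phi_q$ is increasing and convex,
\[
\Phi_q(u_0)+\Phi_q(u_1)\le\Phi_q(u-u_1)+\Phi_q(u_1)\le\Phi_q(w_0)+\Phi_q(w_1),
\]
and (2) holds.
\end{proof}

Lemma~\ref{lem:transfer} needs a lower semicomputable cost, whereas $t$ is arbitrary. We therefore write the digits of $H^{-1}(t)$ into a sparse set of positions of the input. Fix a rational $\alpha>0$ with $\alpha<H^{-1}(t)<1/2-\alpha$. Let $i_j=j+\lfloor2^{j/2}\rfloor$ for $j\ge1$. For an input $W\in\Cantor$, let
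\[
p_n=\alpha+(1/2-2\alpha)\sum_{j\,:\,i_j<n-1}W(i_j)2^{-j},\qquad p=p(W)=\lim_np_n.
\]
Then $p_n$ depends only on $W\rest{n-1}$, and $0\le p-p_n=O(n^{-2})$.

The next lemma provides the models. Its proof is a calculation, which we leave to the end of the section.

\begin{lemma}\label{lem:profiles}
There is an $n_0\ge2$, and for each $W$ there are profiles $q_n$ for $n\ge n_0$, with $q_n$ depending only on $W\rest{n-1}$, such that the following hold with constants independent of $W$.
\begin{enumerate}
\item $q_{n_0}$ is supported on the positive integers, and $\max q_{n_0}=1$.
\item $q_n\le\bar q_{n+1}$.
\item $\max q_n=O(2^{-H(p)n})$, and $b_n:=b(q_n)=pn+\frac32\ell(p)n^{1/3}+O(1)$.
\item $\lambda_r(q_n)\,q_n(b_n)\ge n^{-3}r^{b_n}$ whenever $0<r\le p/(1-p)$.
\end{enumerate}
\end{lemma}

Note that (3) remains true with $p_n$ in place of $p$.

\begin{proof}[Proof of Theorem~\ref{thm:t}]
The strategy $\Gamma$ copies the first $n_0$ bits. From then on it keeps $M(\tau)\le\max q_n$, where $\tau$ is its output after $n$ bits. To choose the next bit, apply Lemma~\ref{lem:step} with $q=q_{n+1}$ and $u=M(\tau)$, where $u_0\ge u_1$ are the values of $M$ on the two children of $\tau$. In case~(1), force the output to the child with value $u_1$. Otherwise copy the input bit.

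For $\s$ of length $n\ge n_0$ and $\tau=\Gamma(\s)$, let
\[
V_r(\s)=r^{-\Delta(\s,\tau)}(1+r)^{-n}\,\Phi^r_{q_n}(M(\tau)).
\]
Lemma~\ref{lem:step} and \eqref{eq:mono} give $V_r(\s0)+V_r(\s1)\le V_r(\s)$, whether we force or copy. Also $V_r\le1$ on strings of length $n_0$. So the sum of $V_r$ over the strings of any one length is at most $2^{n_0}$.

By Lemma~\ref{lem:profiles}(3), from a string $\s$ of length $n>n_0$ we can compute an integer $B(\s)$ with $b_n+2\le B(\s)\le b_n+O(1)$. Call a pair $(\s,\tau)$ of strings of length $n>n_0$ a \emph{flip} if their last bits differ. The \emph{margin} of the flip is $m=B(\s)-\Delta(\s,\tau)$.

If $(\s,\Gamma(\s))$ is a flip, then the last bit was forced. By \eqref{eq:mono}, Lemma~\ref{lem:step}(1) and Lemma~\ref{lem:profiles}(4),
\[
V_r(\s\rest{n-1})\ge n^{-4}\,r^{m-1}(1+r)^{-n}\qquad\text{for }0<r\le p_n/(1-p_n).
\]
The left side is at most $2^{n_0}$, so letting $r\to0$ shows that $m\ge1$. If $m\le p_nn$, we may take $r=m/(n-m)$, and then $r^m(1+r)^{-n}=2^{-nH(m/n)}$. So for given $n$ and $m$, the number of $\s$ of length $n$ such that $(\s,\Gamma(\s))$ is a flip with margin $m\le p_nn$ is at most
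\begin{equation}\label{eq:count}
2^{n_0}n^42^{nH(m/n)}.
\end{equation}

Let $A$ be a large integer. For strings $\s,\tau$ of length $n$, with $p_n$ read from $\s$, define $\cost(\s,\tau)$ by the first clause that applies:
\begin{itemize}
\item it is $\infty$ if $M(\tau)>A2^{-H(p_n)n}$, or if $(\s,\tau)$ is a flip with margin $m<1$;
\item it is $\max\{0,\,n-nH(m/n)-7\log n\}$ if $(\s,\tau)$ is a flip with margin $m\le p_nn$;
\item it is $0$ otherwise.
\end{itemize}
This function is lower semicomputable, and it is finite on the pairs $(\s,\Gamma(\s))$. By \eqref{eq:count}, the probability that it ever exceeds $j$ along $\Gamma$ is at most $\sum_nn\cdot2^{n_0}n^{-3}2^{-j}=O(2^{-j})$. So Lemma~\ref{lem:transfer} applies.

Given $X$, change its bits at the positions $i_j$ to obtain a $W$ with $p=p(W)=H^{-1}(t)$. Then $\Delta_n(X,W)=O(\log n)$ and $\delta(W\rest n)=\delta_n+O(\log n)$. Let $Y$ be given by Lemma~\ref{lem:transfer} for $W$. The costs are finite and $H(p_n)n=tn+O(1)$, so $Y$ is strongly $t$-random.

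Suppose that $(W\rest n,Y\rest n)$ is a flip with margin $m$. Then $m\ge1$, and either $m>p_nn$ or $nH(m/n)\ge n-\delta_n-O(\log n)$. Since $H'\ge H'(p)>0$ on $(0,p]$, in both cases
\[
m\ge\min\bigl\{pn,\;nH^{-1}(1-\delta_n/n)\bigr\}-O(\log n).
\]
Hence $\Delta_n(W,Y)=B(W\rest n)-m\le R_n^t(X)+c_tn^{1/3}+O(\log n)$. This bound is nondecreasing in $n$, and beyond $n_0$ the distance $\Delta_n(W,Y)$ grows only at flips. So the bound holds for all $n$, and it also holds for $\Delta_n(X,Y)$.
\end{proof}

To show that $c_t$ is optimal we need the following small deviation estimate \cite{Mog}; see also \cite[Section~2]{Jaffuel}.

\begin{thmM}
Let $(S_i)$ be a random walk starting at $0$, with i.i.d.\ steps of mean $0$ and variance $v\in(0,\infty)$. Let $g_1<g_2$ be continuous functions on $[0,1]$ with $g_1(0)<0<g_2(0)$. Then
\[
\lim_{n\to\infty}\frac{\ln\Pr\bigl[(\forall i\le n)\ g_1(i/n)\le S_i/n^{1/3}\le g_2(i/n)\bigr]}{n^{1/3}}=-\frac{\pi^2v}2\int_0^1\frac{dx}{(g_2(x)-g_1(x))^2}.
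\]
\end{thmM}

\begin{theorem}\label{thm:tsharp}
For all $0\le s<t<1$ there is an $X$ of dimension $s$ such that every weakly $t$-random $Y$ satisfies
\[
\limsup_{n\to\infty}\frac{\Delta_n(X,Y)-R_n^t(X)}{n^{1/3}}\ge c_t.
\]
\end{theorem}

\begin{proof}
Let $p=H^{-1}(t)$, $\Lambda=\Lambda(p)$ and $\ell=\ell(p)$. Draw $X$ from the Bernoulli measure $\nu$ with parameter $H^{-1}(s)<p$, and let $k_n=\#(X\rest n)$. Almost surely $\dim X=s$ and $k_n/n\to H^{-1}(s)$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely $k_n-k_m\le p(n-m)+O(\log n)$ for all $m\le n$. By Ville's inequality for $\nu$, almost surely $M(X\rest m)=O(\nu[X\rest m])=O(2^{-mH(k_m/m)})$. Fix an $X$ with these properties. Then $mH^{-1}(1-\delta_m/m)\ge k_m-O(1)$, and so
\[
R_n^t(X)\le\max_{m\le n}(pm-k_m)+O(1)\le pn-k_n+O(\log n).
\]
Let $Y$ be weakly $t$-random and put $y_n=\#(Y\rest n)-pn$. We have $\Delta_n(X,Y)-R^t_n(X)\ge y_n-O(\log n)$. Let $a$ and $b$ be the lower and upper limits of $y_n/n^{1/3}$. It suffices to show that $b\ge\frac32\ell$, and we may assume that $b<\infty$.

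Under the Bernoulli measure with parameter $p$, each string of length $n$ with $\#(Y\rest n)$ ones has probability $2^{-tn}e^{-\Lambda y_n}$. Suppose that $Y\rest n$ lies in a set of such strings that has total probability $P$ and can be enumerated from $O(\log n)$ bits. Then $K(Y\rest n)\le\log(P2^{tn}e^{\Lambda y_n})+O(\log n)$. Since $Y$ is weakly $t$-random,
\begin{equation}\label{eq:tube}
\Lambda y_n\ge-\ln P-O(\log n).
\end{equation}
Taking the set of all such strings shows that $a\ge0$.

Now fix rationals $a'<a$, $b'>b$ and $\epsilon>0$. Let $g_1(x)=a'x^{1/3}-\epsilon$ and $g_2(x)=b'x^{1/3}+\epsilon$. For large $n$, the path $(y_i)_{i\le n}$ lies in the strip from Mogul'skii's theorem, at distance more than $2$ from its edges. Using a rational within $1/n$ of $p$, we can describe in $O(\log n)$ bits a set as above that contains $Y\rest n$, and all of whose paths lie in the strip. Since $\pi^2p(1-p)/2=\Lambda\ell^3/6$, Mogul'skii's theorem and \eqref{eq:tube} give
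\[
a\ge\frac{\ell^3}6\int_0^1\frac{dx}{((b'-a')x^{1/3}+2\epsilon)^2}.
\]
Let $\epsilon\to0$, $a'\to a$ and $b'\to b$. We find that $b>a$ and $a(b-a)^2\ge\ell^3/2$. By the inequality of arithmetic and geometric means,
\[
b=a+\frac{b-a}2+\frac{b-a}2\ge3\left(\frac{\ell^3}8\right)^{1/3}=\frac32\ell.\qedhere
\]
\end{proof}

It remains to construct the profiles. They are arcs of damped sine waves, which widen as they move to the right.

\begin{proof}[Proof of Lemma~\ref{lem:profiles}]
The numbers $p_n$ and $p$ lie in $[\alpha,1/2-\alpha]$, so all estimates below are uniform in $W$. We take $n_0$ large, and write $\ell=\ell(p)$ and $\Lambda_n=\Lambda(p_n)$.

Let $P_{n_0}=0$. Given $P_n$, let $w_n$ be the least number $\ge\ell(p_n)n^{1/3}$ such that $P_n+w_n$ is an integer multiple of $n^{-2}$. Put
\[
\theta_n=\frac\pi{w_n},\qquad d_n=\frac{1-2p_n}6+\frac1{2\Lambda_n},\qquad\eta_n=\Lambda_n-d_n\theta_n^2,\qquad\zeta_n=-\eta_n+i\theta_n.
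\]
Using the principal branch of the logarithm, define real numbers $T_n$ and $\gamma_n$ by
\begin{equation}\label{eq:wave}
\ln(1+e^{\zeta_n})=T_n+\gamma_n\zeta_n,
\end{equation}
and let $P_{n+1}=P_n+\gamma_n$.

We have $w_n=\ell n^{1/3}+O(n^{-5/3})$. So $w_n$ is increasing, and $|\eta_{n+1}-\eta_n|=O(n^{-5/3})$. Therefore $\epsilon_n:=|\eta_{n+1}-\eta_n|w_n=O(n^{-4/3})$ is summable.

Let $v_n=p_n(1-p_n)$. At $\zeta=-\Lambda_n$ the function $\ln(1+e^\zeta)$ has real Taylor coefficients. Its value there is $-\ln(1-p_n)$, and its first three derivatives are $p_n$, $v_n$ and $v_n(1-2p_n)$. Expanding in $\zeta_n+\Lambda_n=d_n\theta_n^2+i\theta_n$ gives
\begin{align*}
\gamma_n\theta_n=\operatorname{Im}\ln(1+e^{\zeta_n})&=p_n\theta_n+\frac{v_n}{2\Lambda_n}\theta_n^3+O(\theta_n^5),\\
T_n-\gamma_n\eta_n=\operatorname{Re}\ln(1+e^{\zeta_n})&=-\ln(1-p_n)+\Bigl(p_nd_n-\frac{v_n}2\Bigr)\theta_n^2+O(\theta_n^4).
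\end{align*}
The terms of order $\theta_n^2$ in $T_n$ cancel, and $p_n\Lambda_n-\ln(1-p_n)=H(p_n)\ln2$. So
\[
T_n=H(p)\ln2+O(n^{-4/3}),\qquad\gamma_n=p+\tfrac16\ell n^{-2/3}+O(n^{-4/3}).
\]
In particular $0<\gamma_n<1$, and $P_n=pn+\frac12\ell n^{1/3}+O(1)$.

Let $f_n(y)=e^{-\eta_ny}\sin(\theta_ny)/\theta_n$ for $0<y<w_n$, and $f_n(y)=0$ for other $y$. Define
\[
q_n(k)=C_nf_n(k-P_n),
\]
where $C_{n_0}$ is chosen to make $\max q_{n_0}=1$, and $C_{n+1}=C_ne^{\epsilon_n-T_n}$. Each $q_n$ is a profile, since $\ln f_n$ is concave on $(0,w_n)$. It depends only on $p_{n_0},\dots,p_n$. Property (1) is clear. Property (3) follows from the estimates above, the bound $f_n(y)\le1/\eta_n$, and $b_n=P_n+w_n+O(1)$.

For (2), equation \eqref{eq:wave} shows that $f(y)=\operatorname{Im}(e^{\zeta_ny})/\theta_n$ satisfies
\[
e^{T_n}f(y)=f(y-\gamma_n)+f(y+1-\gamma_n).
\]
We have $f=f_n$ on $(0,w_n)$, and $f\le f_n$ on $(-1,w_n+1)$. Hence $e^{T_n}f_n(y)\le f_n(y-\gamma_n)+f_n(y+1-\gamma_n)$ for all $y$. Moreover $f_n\le e^{\epsilon_n}f_{n+1}$, because $\sin(\theta y)/\theta$ is decreasing in $\theta$ while $0<\theta y<\pi$. Taking $y=k-P_n$ gives $q_n(k)\le q_{n+1}(k)+q_{n+1}(k+1)$.

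For (4), the choice of $w_n$ ensures that $n^{-2}\le P_n+w_n-b_n\le1$. So for $k$ in the support of $q_n$,
\[
\frac{q_n(b_n)}{q_n(k)}\ge e^{-\eta_n(b_n-k)}\sin(\theta_nn^{-2})\ge n^{-3}e^{-\Lambda(p)(b_n-k)}\ge n^{-3}r^{b_n-k}.
\]
The second inequality uses $0\le b_n-k\le w_n$ and $\eta_n=\Lambda(p)+O(n^{-2/3})$, and the third uses $r\le p/(1-p)=e^{-\Lambda(p)}$. Multiplying by $r^k$ and minimising over $k$ gives (4).
\end{proof}

\end{document}
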